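# One mirror axiom for Euclidean and non-Euclidean geometry in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that, for any two points of a complete connected metric space, some isometry sends one to the other and fixes every point equidistant from them. We prove that, up to a reparametrization of distances, the space is a Euclidean, spherical or hyperbolic space of finite or infinite dimension, or a universal real tree. No compactness, separability or existence of curves is assumed. We also classify the incomplete locally connected spaces with this property. This contains the theorem of Lebedeva and Petrunin on all-set-homogeneous length spaces, and settles their question on connected spaces for all spaces that are complete, locally connected, or contain an arc. We answer their second question negatively: for every $n\ge2$ there is a complete geodesic space that is $n$-point but not $(n+1)$-point homogeneous.

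## 1. Introduction

A metric space is *$n$-point homogeneous* if every isometry between subsets with at most $n$ points extends to an isometry of the space. It is *all-set-homogeneous* if this holds for arbitrary subsets. The Riemann–Helmholtz problem asks which mobility conditions of this kind force classical geometry. The best known answers are the following.

- Tits [T] and Freudenthal [F] classified the connected, locally compact, 3-point homogeneous spaces.
- Birkhoff [B] classified the all-set-homogeneous geodesic spaces with locally unique, nonbranching geodesics.
- Lebedeva and Petrunin [LP] proved that an all-set-homogeneous length space is a finite-dimensional classical space or a universal tree of finite valence. They extended this to complete path-connected spaces. They asked whether it extends to all connected spaces, and whether, for some $n$, every $n$-point homogeneous geodesic space is $m$-point homogeneous for all $m$.

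None of these theorems covers Hilbert space, which is neither locally compact nor all-set-homogeneous. Homogeneity for all finite sets is too weak, since the Urysohn space has it. We use an intermediate condition.

> **Axiom (M).** For any distinct points $u,v$, some isometry sends $u$ to $v$ and fixes each point of the bisector $\operatorname{Bis}(u,v)=\{x:d(x,u)=d(x,v)\}$.

Equivalently, when any set of points is held fixed, one further point can be moved to any position allowed by its distances to them. All-set-homogeneity implies (M). By induction, (M) implies $n$-point homogeneity for every $n$.

### The models

Let $E\neq0$ be a real Hilbert space of any dimension and let $\kappa\in\mathbb R$. On $E\times\mathbb R$ put $Q(v,s)=|v|^2+\kappa s^2/4$, and define
$$M_\kappa(E)=\{(v,s):Q(v,s)=s\ge0\},\qquad q(x,y)=Q(x-y).$$
This is a round sphere if $\kappa>0$, a copy of $E$ if $\kappa=0$, and the hyperboloid model of hyperbolic space if $\kappa<0$. We give it its geodesic metric $r$ of curvature $\kappa$. Thus $q=\frac4\kappa\sin^2(\sqrt\kappa\, r/2)$, read as $r^2$ when $\kappa=0$.

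A *dense section* is a subspace $M_\kappa(E)\cap V$, where $V\subset E\times\mathbb R$ is a dense linear subspace. Every nonzero inner product space is an example.

For a cardinal $\nu\ge2$, let $\mathbb T_\nu$ be the complete real tree with valence $\nu$ at every point. It exists and is unique [DP].

For a connected metric space $(Y,r)$, write $Y^\varphi=(Y,\varphi\circ r)$. Here $\varphi$ is any continuous strictly increasing function on the interval of distances for which $\varphi\circ r$ is a metric. For geodesic $Y$, this means that $\varphi(0)=0$ and $\varphi$ is subadditive.

### Results

All spaces have more than one point.

**Theorem A.** *A complete connected metric space satisfies (M) if and only if it is isometric to some $M_\kappa(E)^\varphi$ or $\mathbb T_\nu^\varphi$.*

**Theorem B.** *For a connected metric space $X$ satisfying (M), the following are equivalent:*

1. *$X$ is locally connected.*
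2. *$X$ contains a connected, locally totally bounded set with more than one point (for instance an arc).*
3. *$X$ is isometric to $Y^\varphi$, where $Y$ is a dense section or a 2-point homogeneous real tree.*

*Conversely, every space in (3) is connected and satisfies (M).*

**Corollary C.** *Let $X$ be connected and all-set-homogeneous. If $X$ is complete, or satisfies (1) or (2), then $X$ is isometric to $M_\kappa(\mathbb R^n)^\varphi$ or $\mathbb T_n^\varphi$ with $n$ finite.*

**Theorem D.** *For every $n\ge2$ there is a complete geodesic space that is $n$-point homogeneous but not $(n+1)$-point homogeneous.*

Corollary C contains the main theorem of [LP], which we do not use. Indeed, for geodesic $Y$, passing to $Y^\varphi$ multiplies all lengths by $\lim_{t\to0}\varphi(t)/t$, so $Y^\varphi$ is a length space only when $\varphi$ is linear.

One case of the first question of [LP] remains open: connected spaces that are both incomplete and not locally connected. Theorem D answers the second question in full. For spaces that need not be geodesic, the negative answer is due to Droste and Macpherson [DM].

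### Method and quoted results

We show that either $X$ is a tree, or each bisector is the mirror of a unique reflection. In the second case we construct a circle of isometries. Lie theory then exhausts $X$ by finite-dimensional models, which we assemble using a positive semidefinite kernel.

Reflections in bisectors go back to [B]. Repeatedly bisecting the angle between two mirrors is an idea from [LP]; our passage to the limit is different and uses no curves. We quote three classical theorems.

**(H)** (Hölder [H].) Let $S$ be a nonempty, Dedekind complete, totally ordered set with no least element. Let $\oplus$ be a commutative associative operation on $S$ such that $s<t$ if and only if $t=s\oplus u$ for some $u$. Then $(S,\oplus,<)\cong((0,\infty),+,<)$.

**(GP)** (Gleason–Palais [GP, §§3, 7].) Let $\Gamma$ be a Hausdorff topological group whose compact metrizable subsets have bounded dimension. Then $\Gamma$ is a Lie group in the finer topology generated by the path components of open sets. The two topologies have the same paths.

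**(TF)** (Tits, Freudenthal [T, F]; see [N, §2] for this formulation.) A connected, locally compact, 3-point homogeneous metric space is isometric to some $M_\kappa(\mathbb R^n)^\varphi$.

In Sections 2–7, $G$ is the isometry group of $X$ and $G_A$ is the pointwise stabilizer of $A$. Open balls, closed balls and spheres are $B(p,t)$, $\bar B(p,t)$ and $S(p,t)$.

## 2. Local connectedness and a maximum principle

We often use the following observation.

**(O)** In a 2-point homogeneous space, a connected set that contains $p$ and is invariant under the stabilizer of $p$ has the form $\{x:d(p,x)\in J\}$, for an interval $J\ni0$. If it has more than one point, it is a neighborhood of $p$.

**Lemma 1.** *Let $X$ be connected and 2-point homogeneous. If $X$ is complete or satisfies (2), then $X$ is locally connected.*

*Proof.* Suppose $X$ is complete. Let $t=d(p,x)>0$ and $\varepsilon>0$. Let $U$ be the set of points reachable from $p$ by chains in $\bar B(p,t)$ with steps shorter than $\varepsilon$. It is $G_p$-invariant and clopen in $\bar B(p,t)$. If $x\notin U$, then $U$ misses $S(p,t)$ and is clopen in $X$, which is impossible. So $x\in U$.

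Join two distinct points by a chain with steps shorter than $1/2$. Given the $k$-th chain, replace each step $y,y'$ by a chain in $\bar B(y,d(y,y'))$ with steps shorter than $2^{-k-1}$. Parametrize these chains as step functions on nested partitions of $[0,1]$. They converge uniformly to a nonconstant continuous path. So (2) holds.

Now let $Z$ be a set as in (2), let $p\in Z$, and fix $t>0$. For all small $s\in(0,t)$, the set $Z\cap S(p,s)$ is totally bounded and $Z\not\subset\bar B(p,s)$.

We claim that every clopen subset $U\ni p$ of $B(p,t)$ contains $S(p,s)$. Otherwise $U$ misses a ball $B(y,\eta)$ with $y\in S(p,s)$. Finitely many translates $g_iB(y,\eta)$, with $g_i\in G_p$, cover $Z\cap S(p,s)$. Then $Z\cap B(p,s)\cap\bigcap g_iU$ is a nonempty proper clopen subset of $Z$, a contradiction.

By homogeneity, quasi-components of open subsets of $X$ are therefore open. An open quasi-component is connected. ∎

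**From now until the end of §7.1, $X$ is connected, locally connected, and satisfies (M).**

**Lemma 2.** *(a) Open balls are connected.*

*(b) Suppose that $Z$ meets every connected set containing $x$ and $y$, and that $d(z,y')=d(z,y)$ for all $z\in Z$. Then $d(x,y')\le d(x,y)$.*

*Proof.* Fix $\varepsilon>0$. By (O), the component of $x$ in $B(x,\varepsilon)$ is $W(x)=\{y:d(x,y)\in J\}$, where $J$ is a nondegenerate interval independent of $x$. Call a pair of points with distance in $J$ a *step*.

The set of points reachable from $x$ in $k$ steps is connected. So it equals $\{y:d(x,y)\in J_k\}$ for an interval $J_k\ni0$ independent of $x$. Since $X$ is connected, every point is reachable.

Let $y\ne x$, and take the least $n$ with $d(x,y)\in J_n$. Every element of $J_{n-1}$ is less than $d(x,y)$, so
$$J_{n-1+k}\subset[0,\,d(x,y)+k\varepsilon).$$
The case $k=1$ proves (a).

For (b) we may assume $x\neq y$. Take steps $x=x_0,\dots,x_n=y$. The union of the sets $W(x_i)$ is connected, so some $W(x_i)$ contains a point $z\in Z$. Then $d(x,z)\in J_{i+1}$ and $d(z,y')=d(z,y)\in J_{n-i+1}$. Hence $d(x,y')\in J_{n+2}$, and $d(x,y')<d(x,y)+3\varepsilon$. ∎

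## 3. Mirrors

Let $H=\operatorname{Bis}(u,v)$. Its *sides* $H^+$ and $H^-$ consist of the points strictly closer to $u$ and to $v$, respectively.

**Lemma 3.** *(a) The sides are the components of $X\setminus H$.*

*(b) If $g\in G_H$ exchanges the sides and $z\notin H$, then $\operatorname{Bis}(z,gz)=H$.*

*(c) If $H$ has an interior point, then $X$ has a cut point.*

*Proof.* (a) If $x\in H^+$ were outside the component of $u$, Lemma 2(b) with $Z=H$ would give $d(x,v)\le d(x,u)$. The same argument applies to $H^-$.

(b) Clearly $H'=\operatorname{Bis}(z,gz)$ contains $H$. By (M), some $g'\in G_{H'}$ sends $z$ to $gz$. By (a), $g'$ exchanges the sides of $H$, so it fixes no point outside $H$. Thus $H'=H$.

(c) Take $g\in G_H$ with $gu=v$. It exchanges the sides, so $\partial H^+=\partial H^-=\partial H$.

Let $w\in\operatorname{Int}H$, $b\in\partial H$ and $z\in H^+$. If $d(z,w)=d(z,b)$, then also $d(gz,w)=d(gz,b)$. Some isometry then fixes $z$ and $gz$ and sends $w$ to $b$. By (b) it preserves $H$, which is absurd.

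So $d(z,w)-d(z,b)$ has constant sign for $z$ in the connected set $H^+$. It is positive for $z$ near $b$, hence everywhere on $H^+$.

Choose $c\in\partial(\operatorname{Int}H)\subset\partial H$, and let both $z$ and $w$ tend to $c$. We get $d(c,b)\le0$. Hence $\partial H^+=\{c\}$, and $c$ is a cut point. ∎

Suppose $X$ has no cut point. Then each bisector $H$ has at least two points, is nowhere dense, and is the boundary of each of its sides. For $h\in H$, the set $H^+\cup\{h\}\cup H^-$ is connected and dense. This gives:

**(R1)** *No proper subset of a bisector disconnects $X$. In particular, no bisector properly contains another.*

If $g\in G_H$ and $gz\ne z$, then $\operatorname{Bis}(z,gz)=H$ by (R1), so $g$ exchanges the sides. Hence $G_H$ has order two. We call its nontrivial element the *reflection* with *mirror* $H$. We obtain:

**(R2)** *Distinct points $u,v$ are exchanged by exactly one reflection $\rho_{uv}$. Its fixed set is $\operatorname{Bis}(u,v)$, and $g\rho_{uv}g^{-1}=\rho_{gu,gv}$ for $g\in G$.*

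## 4. Cut points give trees

**Proposition 4.** *If $X$ has a cut point, then $X=T^\varphi$ for an unbounded 2-point homogeneous real tree $T$.*

*Proof.* Every point $m$ is a cut point, and each component of $X\setminus\{m\}$ is open with boundary $\{m\}$. Write $x|m|y$ if $x$ and $y$ lie in different components. If $U$ is the component of $x$, then both $U\cup\{m\}$ and $X\setminus U$ are connected. This gives two standard facts.

- $x|m|y$ excludes $x|y|m$.
- If distinct points $m,m'$ both separate $x$ from $y$, then, after possibly exchanging their names, $x|m|m'$ and $m|m'|y$.

*If $x|m|y$, then $d(x,m)<d(x,y)$.* The weak inequality follows from Lemma 2(a). In case of equality, an isometry fixes $x$ and exchanges $m$ and $y$, contradicting the first fact.

Let $I$ be the interval of positive distances in $X$. Every component of $X\setminus\{m\}$ contains points at all small distances from $m$. So $G_m$ permutes these components transitively, and each contains points at every distance $t\in I$ from $m$.

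*If $0<s<t=d(x,y)$, there is a unique $m$ with $x|m|y$ and $d(x,m)=s$.* Uniqueness follows from the second fact and the strict inequality. For existence, 2-point homogeneity shows that one such configuration suffices. Fix $m$ and distinct components $U,V$ of its complement. Choose $x\in U$ with $d(x,m)=s$, and $y'\in V$ with $d(m,y')=t$. Then $d(x,y')>t$. Since $V\cup\{m\}$ is connected, some $y\in V$ has $d(x,y)=t$.

For $s,t\in I$, put $s\oplus t=d(x,y)$, where $x|m|y$, $d(x,m)=s$ and $d(m,y)=t$. This is well defined: two such configurations can be moved to share $x$ and $m$, and Lemma 2(b) with $Z=\{m\}$ then applies in both directions.

The operation is commutative, and $s<t$ exactly when $t=s\oplus u$ for some $u$. For associativity, choose $x,m,m',y$ with prescribed consecutive distances, such that $x|m|m'$ and $m|m'|y$. Then both $m$ and $m'$ separate $x$ from $y$, so both bracketings equal $d(x,y)$.

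By (H), there is an increasing bijection $\psi:I\cup\{0\}\to[0,\infty)$ taking $\oplus$ to $+$. Put $r=\psi\circ d$. The set
$$[x,y]=\{x,y\}\cup\{m:x|m|y\}$$
is $r$-isometric to $[0,r(x,y)]$. It lies in every connected set containing $x$ and $y$, so it is the only arc joining them.

In particular, $[y,z]\subset[y,x]\cup[x,z]$. By connectedness, some $m$ lies in all three arcs, and
$$r(y,z)=r(y,m)+r(m,z)\le r(y,x)+r(x,z).$$
So $(X,r)$ is a real tree, with the same isometries as $(X,d)$. ∎

## 5. A circle of rotations

**From now until the end of §7.1, $X$ has no cut point.**

A *half-space* $P$ is a side of a mirror. Write $P^*$ for the other side and $\rho_P$ for the reflection. Put $f_P(x)=\pm d(x,\rho_Px)$, with the positive sign on $P$ and the negative sign on $P^*$. This function is continuous, and $f_{gP}(gx)=f_P(x)$.

Take a reflection $\rho$ and distinct points $a,b$ of its mirror. By (R2), $\sigma=\rho_{ab}$ commutes with $\rho$. By (R1), each of these two reflections fixes a point off the other's mirror, so it preserves the other's sides.

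Let $A$ be the intersection of the two mirrors, which may be empty. Put $\omega=\sigma\rho$. Let $P_0$ and $P_{1/4}$ be sides of the mirrors of $\rho$ and $\sigma$.

Some point lies on neither mirror, and its images lie in all four quadrants. Thus $X\setminus A$ is the union of the connected sets $P_0,P_{1/4},P_0^*,P_{1/4}^*$, each meeting the next. So **$X\setminus A$ is connected.**

Let $D\subset\mathbb R/\mathbb Z$ be the group of dyadic rationals. We write $\rho_t$ and $f_t$ for $\rho_{P_t}$ and $f_{P_t}$.

**Lemma 5.** *There are half-spaces $P_t$ for $t\in D$, whose mirrors contain $A$, and a homomorphism $s\mapsto\theta_s$ from $D$ to $G$, such that*
$$P_{t+1/2}=P_t^*,\qquad\theta_sP_t=P_{t+s},\qquad\rho_t=\theta_{2t}\rho_0,\qquad\rho_t\theta_s=\theta_{-s}\rho_t.$$
*There is a continuous map $\alpha:X\setminus A\to\mathbb R/\mathbb Z$ such that $f_t(x)>0$ for all dyadic $t\in(\alpha(x),\alpha(x)+\frac12)$. It satisfies $\alpha(\theta_sx)=\alpha(x)+s$.*

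*Proof.* Let $h=2^{-n}$ with $n\ge2$. Assume that $P_t$ is defined for the multiples $t$ of $h$, with the following properties.

- $P_{t+1/2}=P_t^*$ and $A\subset\partial P_t$.
- The isometry $\theta_{2h}:=\rho_h\rho_0$ sends $P_t$ to $P_{t+2h}$, and $\theta_{2h}^{1/(4h)}=\omega$.
- For $x\notin A$, the cyclic sequence $f_t(x)$ consists of one positive block and one negative block, with at most one zero at each of the two junctions.

These hold for $n=2$. We pass from $h$ to $h/2$.

The function $f_0+f_h$ changes sign under $\omega$, so it vanishes at some $x$ in the connected set $X\setminus A$. Its two terms are not both zero. Replacing $x$ by $\omega x$ if necessary, we have $x\in P_0\cap P_h^*$. Put $u=\rho_hx$ and $v=\rho_0x$. By (R2),
$$P_0=\{y:d(y,x)<d(y,v)\},\qquad P_h^*=\{y:d(y,x)<d(y,u)\}.\tag{5.1}$$
We have $u\ne v$, since otherwise $f_0$ and $f_h$ would both vanish on the nonempty set $\partial P_0\setminus A$.

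Let $\tau=\rho_{uv}$, and let $R$ be its side containing $u$. The points $u,v$ are equidistant from $x$ and from each point of $A$. So $\tau$ fixes $x$ and $A$, and $\tau P_0=P_h^*$. Therefore $\theta_h:=\tau\rho_0$ satisfies
$$\theta_hP_0=P_h,\qquad\theta_h^2=\rho_h\rho_0=\theta_{2h}.$$
It follows that $\theta_h^kP_0=P_{kh}$ for all $k$, and that $\theta_h^{1/h}=1$.

If $y\notin A$ and $f_0(y),f_h(y)\ge0$, then (5.1) gives $d(y,u)\le d(y,x)\le d(y,v)$, with at least one inequality strict. Thus, for $y\notin A$,
$$f_0(y),f_h(y)\ge0\ \Rightarrow\ y\in R,\qquad f_0(y),f_h(y)\le0\ \Rightarrow\ y\in R^*,\tag{5.2}$$
the second implication being proved in the same way.

The involution $\omega$ is a power of $\tau\rho_0$, so it commutes with $\tau$. There is a point $y$ with $f_0(y)=0<f_h(y)$. Applying (5.2) to $y$ and $\omega y$ shows that $\omega R=R^*$.

Put $P_{kh+h/2}=\theta_h^kR$. The first two properties now hold for $h/2$. By (5.2) and its translates, a term inserted between two nonnegative terms is positive, and a term inserted between two nonpositive terms is negative. So the third property holds as well. This completes the induction.

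Since $\theta_h^2=\theta_{2h}$, the elements $\theta_h$ define a homomorphism on $D$. Conjugation by $\rho_0$ inverts each of them. Hence $\rho_t=\theta_t\rho_0\theta_{-t}=\theta_{2t}\rho_0$, and the stated identities follow.

For $x\notin A$, the arcs spanned by the positive blocks increase to a half-circle. Let $\alpha(x)$ be its initial endpoint. Equivariance is immediate. If $s<\alpha(x)<t$ are nearby dyadics, then $f_s(y)<0<f_t(y)$ for all $y$ near $x$. This forces $\alpha(y)\in[s,t]$, so $\alpha$ is continuous. ∎

**Proposition 6.** *The family $\theta_s$ extends to a continuous action of $\mathbb R/\mathbb Z$ by isometries, free on $X\setminus A$. For every real $t$, the map $\rho_t=\theta_{2t}\rho_0$ is a reflection.*

*Proof.* Call $x\notin A$ *regular* if $\alpha$ is constant on no neighborhood of $x$.

*Step 1. If $x$ is regular and dyadic numbers $t_n$ tend to $\alpha(x)$ or $\alpha(x)+\frac12$, then $\rho_{t_n}x\to x$.*

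Let $B=B(x,\varepsilon)$ be disjoint from $A$. Then $J=\alpha(B)$ is connected and nondegenerate. For dyadic $t\in\operatorname{Int}J$, the function $f_t$ takes both signs on $B$. So the mirror of $\rho_t$ meets $B$, and $d(x,\rho_tx)<2\varepsilon$.

For small dyadic $s$, the rotation $\theta_s$ is a product of two such reflections, so $d(x,\theta_sx)<4\varepsilon$. If a dyadic $t'$ is near $\alpha(x)$, write $\rho_{t'}=\theta_{2(t'-t)}\rho_t$ with a dyadic $t\in\operatorname{Int}J$ near $\alpha(x)$. This gives $d(x,\rho_{t'}x)<6\varepsilon$. Since $\rho_{t'+1/2}=\rho_{t'}$, Step 1 follows.

*Step 2. For every $t\in\mathbb R/\mathbb Z$, the closed set $L_t=A\cup\alpha^{-1}\{t,t+\frac12\}$ is a mirror.*

The complement of $\partial L_t$ is the disjoint union of the open sets
$$\alpha^{-1}\big((t,t+\tfrac12)\big),\qquad\alpha^{-1}\big((t-\tfrac12,t)\big),\qquad\operatorname{Int}L_t.$$
The first two are nonempty, by equivariance. Hence $\partial L_t$ disconnects $X$. Also $\partial L_t\not\subset A$, because $X\setminus A$ is connected.

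Every point of $\partial L_t$ is regular or lies in $A$. Take dyadic $t_n\to t$. For $x,y\in\partial L_t$ and $s\in D$, Step 1 gives
$$d(y,\theta_sx)=d(\rho_{t_n}y,\theta_{-s}\rho_{t_n}x)\longrightarrow d(y,\theta_{-s}x).$$
If $x\notin A$ and $2s\ne0$, the points $\theta_{\pm s}x$ are distinct, and we have shown that $\partial L_t$ lies in their bisector. By (R1),
$$\partial L_t=\operatorname{Bis}(\theta_sx,\theta_{-s}x).\tag{5.3}$$
The complement of a bisector has only two components. So $\operatorname{Int}L_t$ is empty, and $L_t=\partial L_t$ is a mirror. In particular, every point outside $A$ is regular.

*Step 3. Convergence.*

Let $\rho_t$ be the reflection in $L_t$. For dyadic $t$ this agrees with the earlier notation, since $\partial P_t\subset L_t$. For $x\in L_t\setminus A$ and $s\in D$ with $2s\neq0$, equation (5.3) and Step 1 give
$$\rho_t\theta_sx=\theta_{-s}x=\lim\rho_{t_n}\theta_sx.$$
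These points $\theta_sx$ fill the set $\alpha^{-1}(t+(D\setminus\{0,\frac12\}))$. This set is dense, because $A$ is nowhere dense and $\alpha$ is nonconstant on every ball outside $A$. So $\rho_{t_n}\to\rho_t$ pointwise on $X$.

This holds for every $t$ and every dyadic sequence $t_n\to t$. Hence each map $t\mapsto\rho_tx$ is continuous. Put $\theta_{2t}=\rho_t\rho_0$. The group law and the identity $\alpha(\theta_sx)=\alpha(x)+s$ extend by continuity. ∎

## 6. Finite-dimensional pieces

For a finite set $B\subset X$, let $F(B)\supset B$ be the fixed set of $G_B$. It has two basic properties.

- By (M), a point of $F(B)$ is determined by its distances to $B$.
- For distinct $y,z\in F(B)$, the reflection $\rho_{yz}$ commutes with $G_B$, and so preserves $F(B)$. Thus $F(B)$ and each of its components satisfy (M).

Fix an irrational $\beta$ and a point $o\notin L_0\cup L_\beta$. Put $B_0=\{o,\rho_0o,\rho_\beta o\}$. For finite $B\supset B_0$, let $Y(B)$ be the component of $o$ in $F(B)$. We call these sets *pieces*. They form a family directed by inclusion.

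**Proposition 7.** *Each piece is isometric to some $M_\kappa(\mathbb R^n)^\varphi$ and contains a simple closed curve. The pieces cover $X$.*

*Proof.* By (R2), $G_B$ commutes with $\rho_0$ and $\rho_\beta$. Hence it commutes with $\theta_{2\beta}$, and by continuity with every $\theta_s$. So the circle action preserves $F=F(B)$, and $Y(B)$ contains the orbit of $o$.

Let $\Gamma$ be the isometry group of $F$, with the topology of pointwise convergence. The map $g\mapsto(d(ga,b))_{a,b\in B}$ is continuous. It is injective by the first property above: these numbers determine $g|_B$, and $g|_B$ determines $g$. So compact subsets of $\Gamma$ have dimension at most $|B|^2$.

By (GP), the identity path component $\Gamma^0$ is a Lie group in a finer topology with the same paths. The orbit map gives a continuous injection $j$ of the manifold $\Gamma^0/\Gamma^0_o$ into $F$. Take a compact neighborhood $K$ of the base point of this manifold. Choose $\varepsilon>0$ such that the compact set $j(\partial K)$ misses $B(o,\varepsilon)$.

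Let $W$ consist of all points $g_1o$, where $(g_t)_{t\in[0,1]}$ is a path in $\Gamma$ with $g_0=1$ and $g_to\in B(o,\varepsilon)$ for all $t$. The corresponding path in the manifold cannot cross $\partial K$, so $W\subset j(K)$.

The set $W$ is connected, contains $\theta_so$ for small $s$, and is $\Gamma_o$-invariant, as one sees by conjugating paths. By (O), it is a neighborhood of $o$ in $F$. So $F$ is locally compact, as is its closed subset $Y(B)$. Now (TF) applies to $Y(B)$.

Call two points equivalent if they lie in a connected subset of $F(B)$ for some finite $B$. This is a $G$-invariant equivalence relation. The class of $o$ is the union of the pieces, and by (O) it is a neighborhood of $o$. So all classes are open, and there is only one. ∎

## 7. The classification

### 7.1. Assembling the pieces

In $M_\kappa(E)$, the reflection exchanging $y$ and $z$ is
$$\rho(x)=x+\frac{q(x,z)-q(x,y)}{q(y,z)}\,(z-y).\tag{7.1}$$
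For $\kappa\ne0$ this is the $Q$-orthogonal reflection. For $\kappa=0$ it is the usual reflection in the $E$-coordinate, and expanding $|v|^2$ verifies the last coordinate. Consequently
$$q(x,\rho x)\,q(y,z)=\big(q(x,z)-q(x,y)\big)^2.\tag{7.2}$$

Choose a model for each piece $Y$, and let $q_Y$ be its function $q$. It is a continuous strictly increasing function of $d$. For $y,z\in Y$, the restriction of $\rho_{yz}$ to $Y$ is the reflection (7.1), since it exchanges $y,z$ and fixes their bisector.

**Lemma 8.** *If $Y\subset Y'$ are pieces, then $q_{Y'}$ is a constant multiple of $q_Y$ on $Y$.*

*Proof.* The piece $Y$ is not a line, so any two of its points lie on a round circle. Parametrize this circle at constant speed by $c:\mathbb R/\mathbb Z\to Y$. Then $q_Y(c(s),c(t))$ is proportional to $\sin^2\pi(s-t)$, and a single reflection sends every $c(t)$ to $c(-t)$.

Write $q_{Y'}(c(s),c(t))=w(s-t)^2$, where $w(t)\ge0$ is a continuous strictly increasing function of $|\sin\pi t|$. Formula (7.2) in $Y'$ gives
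$$w(2a)\,w(2b)=|w(a+b)^2-w(a-b)^2|.$$
Let $N$ be even and put $w_m=w(m/N)$. Then $w_0=w_N=0$, and
$$w_{m+1}w_{m-1}=w_m^2-w_1^2\qquad(0<m<N).$$
Subtracting consecutive equations shows that $(w_{m-1}+w_{m+1})/w_m$ does not depend on $m$. So $(w_1,\dots,w_{N-1})$ is a positive eigenvector of the adjacency matrix of a path, and is therefore proportional to $(\sin(\pi m/N))_m$. By continuity, $w(t)=w(\frac12)|\sin\pi t|$.

Thus $q_{Y'}/q_Y$ is constant on each round circle. This ratio depends only on the distance, and every circle realizes all small distances. So the constant is the same for all circles. ∎

Rescale the models so that every $q_Y$ extends $q_{Y(B_0)}$; this only rescales their curvatures. By Lemma 8, we obtain one function $q$ on $X\times X$. It is a continuous strictly increasing function of $d$.

Identify each piece $Y$ with $M_{\kappa_Y}(\mathbb R^n)\subset\mathbb R^{n+1}$, with $o$ at the origin. Then $Y$ spans $\mathbb R^{n+1}$, and the last coordinate of $x\in Y$ is $s(x):=q(o,x)$. For $\lambda\in\mathbb R$, define a kernel on $X$ by
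$$K_\lambda(x,y)=\tfrac12\big(s(x)+s(y)-q(x,y)\big)-\tfrac\lambda4s(x)s(y).$$
On $Y$ it is the restriction of the bilinear form
$$\langle v,v'\rangle+\tfrac14(\kappa_Y-\lambda)ss'.\tag{7.3}$$
So $K_\lambda$ is positive semidefinite on $Y$ exactly when $\lambda\le\kappa_Y$. In particular, $\kappa_Y$ does not increase as $Y$ grows. Put $\kappa=\inf_Y\kappa_Y$.

This infimum is finite. Fix $x\ne z$, and let $m_Y$ be a midpoint of them in the model of a piece $Y$ containing both. Then $e_Y=q(x,m_Y)=q(m_Y,z)$ satisfies
$$q(x,z)=4e_Y-\kappa_Ye_Y^2.$$
If $\kappa_Y\to-\infty$, then $e_Y\to0$. Hence $d(x,m_Y)+d(m_Y,z)\to0$, contradicting the triangle inequality.

Every finite set lies in a piece, so $K_\kappa$ is positive semidefinite on $X$. Write $K_\kappa(x,y)=\langle u(x),u(y)\rangle$, where $u(X)$ spans a dense subspace of a Hilbert space $E$. The map $\iota(x)=(u(x),s(x))$ satisfies
$$Q(\iota x)=s(x),\qquad Q(\iota x-\iota y)=q(x,y).$$
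So $\iota$ embeds $X$ in $M_\kappa(E)$, and $d=\varphi\circ r$ for a continuous strictly increasing $\varphi$. Let $V$ be the linear span of $\iota X$.

By (7.3), linear relations among points of $Y$ also hold among their images. So $\iota|_Y$ extends to a linear map $\iota_Y:\mathbb R^{n+1}\to E\times\mathbb R$, which preserves the quadratic form and the last coordinate. Hence $\iota Y=M_\kappa(E)\cap\operatorname{span}\iota Y$. Taking the directed union gives
$$\iota X=M_\kappa(E)\cap V.$$

Finally, $\iota_Y(0,1)=(w_Y,1)$ with $|w_Y|^2=(\kappa_Y-\kappa)/4\to0$. So $\overline V$ contains $(0,1)$, hence every $(u(x),0)$, hence all of $E\times\mathbb R$. Thus $\iota X$ is a dense section.

### 7.2. Proofs of Theorems A and B and Corollary C

*Proof of Theorem B.* Lemma 1 gives (2)⇒(1). Proposition 4 and §7.1 give (1)⇒(3). It remains to show that the spaces in (3) are path-connected and satisfy (M). Passing from $Y$ to $Y^\varphi$ affects neither property.

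In a 2-point homogeneous tree, let $m$ be the midpoint of $u,v$, and let $g$ fix $m$ and send $u$ to $v$. Use $g$ on the branch at $m$ containing $u$, use $g^{-1}$ on the branch containing $v$, and use the identity elsewhere. This isometry proves (M).

A dense section $M_\kappa(E)\cap V$ satisfies (M) by (7.1). Let $V'\subset V$ be a finite-dimensional subspace of dimension at least two, not contained in $E=E\times\{0\}$. Choose $e\in V'$ with last coordinate $1$ and with $E$-component orthogonal to $V'\cap E$. For $v\in V'\cap E$,
$$Q(v+se)=|v|^2+Q(e)s^2.\tag{7.4}$$
So $M_\kappa(E)\cap V'$ is a copy of $M_{4Q(e)}(V'\cap E)$, which is path-connected. These sets contain $0$ and cover the section. ∎

*Proof of Theorem A.* By Lemma 1 and Theorem B, a complete connected space satisfying (M) is $Y^\varphi$, with $Y$ complete and as in (3).

A dense section is dense in $M_\kappa(E)$. Indeed, if $y\in V$ tends to $x\in M_\kappa(E)\setminus\{0\}$ and $s(y)$ is its last coordinate, then $\frac{s(y)}{Q(y)}y$ lies in the section and tends to $x$. So a complete dense section is all of $M_\kappa(E)$. A complete homogeneous tree has constant valence, so it is some $\mathbb T_\nu$.

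For the converse, we only need that $\mathbb T_\nu$ is 2-point homogeneous. Start with an isometry between two segments, and consider its extensions $f:S\to S'$ to isometries between subtrees. Call $x\in S$ *saturated* if $S$ meets every branch at $x$ and $S'$ meets every branch at $f(x)$. By Zorn's lemma, take $f$ maximal among extensions for which each point is saturated or has valence at most two in $S$.

By completeness and maximality, $S$ and $S'$ are closed. At an unsaturated point $x$, the sets of missed branches at $x$ and at $f(x)$ have the same nonzero cardinality. We could then extend $f$ over a short segment in each of them. So all points are saturated, and $S=S'=\mathbb T_\nu$. ∎

*Proof of Corollary C.* As Birkhoff observed, an all-set-homogeneous space has no infinite equilateral set: a bijection from a maximal such set onto a proper subset of it could not extend. By Lemma 1, $X$ is locally connected, so Proposition 4 or §7.1 applies.

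Suppose $X$ comes from a dense section with $\dim E=\infty$. In (7.4), take a point $v+se$ of the section with $v\neq0$. Choose orthonormal vectors $e_1,e_2,\ldots\in V\cap E$ orthogonal to the $E$-component of $e$. The points $|v|e_i+se$ form an infinite equilateral set in the section, a contradiction. So $E$ is finite-dimensional, and the section is all of $M_\kappa(E)$.

If $X$ comes from a tree $T$, then its valence is finite, since points at equal distance from $m$ in distinct branches at $m$ form an equilateral set. Suppose $\xi$ lies in the completion of $T$ but not in $T$. A half-open segment $[p,\xi)\subset T$ is isometric to $[p,y)$ for some $y\in T$. An isometry of $T$ taking $[p,y)$ to $[p,\xi)$ would send $y$ to $\xi$, which is impossible. So $T$ is complete. ∎

## 8. Proof of Theorem D

We adjoin isometries freely, as in the Higman–Neumann–Neumann construction. We then show that a large equilateral set remains recognizable from the metric.

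**Construction.** Let $P$ and $R$ be sets with all nonzero distances equal to $1$, of cardinalities $\aleph_2$ and $n+1$. Form $X_0$ by gluing one point of $P$ to $0\in\mathbb R$ and one point of $R$ to $10\in\mathbb R$. Let $G_0$ be the trivial group.

Suppose $G_\beta$ acts isometrically on $X_\beta$. For each isometry $p$ between nonempty subsets of $X_\beta$ with at most $n$ points, take a new letter $t_p$. Let $G_{\beta+1}$ be the free product of $G_\beta$ with the free group on these letters. In $G_{\beta+1}\times X_\beta$, make the identifications
$$(gh,x)\sim(g,hx)\quad(h\in G_\beta),\qquad(gt_p,a)\sim(g,p(a))\quad(a\in\operatorname{dom}p).$$
The result consists of copies of $X_\beta$ indexed by the vertices $G_{\beta+1}/G_\beta$ of the Bass–Serre tree. Adjacent copies are glued along isometric sets of at most $n$ points.

Give this space the gluing metric. Since the gluing pattern is a tree, each copy embeds isometrically. The gluing set $A$ of an edge is a *gate*: for $x,y$ on opposite sides of that edge,
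$$d(x,y)=\min_{a\in A}\big(d(x,a)+d(a,y)\big).$$
Let $X_{\beta+1}$ be the completion. The group $G_{\beta+1}$ acts on it isometrically, extending the action of $G_\beta$, and $t_p$ extends $p$. At limit ordinals, take the union of the groups and the completed union of the spaces.

Put $X=\bigcup_{\beta<\omega_1}X_\beta$ and $G=\bigcup_{\beta<\omega_1} G_\beta$. Each sequence lies in some $X_\beta$, so $X$ is complete. By construction, $X$ is $n$-point homogeneous. Since it contains a line and $n\ge2$, it is geodesic.

Call the sets $gP$, for $g\in G$, *blocks*. Below, "almost all" means all but countably many.

**(a)** *If $1\neq g\in G$, then $n+1$ points of $X_0$ at mutual distance $1$ cannot all be at distance less than $1/2$ from $gX_0$.*

Indeed, $g\in G_{\beta+1}\setminus G_\beta$ for some $\beta$, so a gate separates $X_0$ from $gX_0$. Two of the $n+1$ points would be at distance less than $1/2$ from the same gate point.

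**(b)** *For each $z\in X$, we have $d(z,e)=1+d(z,P)$ for almost all $e\in P$.*

This holds for $z\in X_0$. It is preserved by passing through a finite gate and by taking limits of sequences, so it holds for all $z$ by induction.

**(c)** *Every family $(e_\xi)$ of points indexed by a set of size $\aleph_2$ has, for each $\varepsilon>0$, a subfamily of the same size with the following property. There is a function*
$$f=\min_{1\le j\le k}\big(r_j+d(\cdot,C_j)\big),$$
*where each $C_j$ is a point or a block, such that for every $z\in X$ we have $|d(z,e_\xi)-f(z)|\le\varepsilon$ for almost all $\xi$ in the subfamily.*

Some $X_\beta$ contains a subfamily of size $\aleph_2$. We prove (c) for families in $X_\beta$, with all $C_j\subset X_\beta$, by induction on $\beta$. As in (b), the estimate passes through gates and to limits, so it suffices to check it for $z$ in a dense subset of $X_\beta$. After a small perturbation, we may also assume that the $e_\xi$ lie in a given dense subset.

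For $\beta=0$, some subfamily either lies within $\varepsilon$ of one point or consists of distinct points of $P$. In the second case use (b). For a limit $\beta$, some subfamily lies in an earlier stage.

For the successor step, assign to each $e_\xi$ a vertex whose copy contains it. Root the tree and pass to $\aleph_2$ indices of the same depth. Descend from the root as long as some child's subtree contains $\aleph_2$ of them. Since $\aleph_2$ is regular, we reach a vertex $v$ with one of two outcomes.

- The copy at $v$ contains $\aleph_2$ members of the family. Then the induction hypothesis, translated by $G$, applies.
- There are $\aleph_2$ members lying beyond pairwise distinct edges at $v$.

In the second case, list the gates of these edges as $\{a_{\xi1},\dots,a_{\xi n}\}$, allowing repetitions. For each $z$ in the tree of copies, and all but at most one $\xi$,
$$d(z,e_\xi)=\min_i\big(d(z,a_{\xi i})+d(a_{\xi i},e_\xi)\big).$$
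Pass to a subfamily on which each $d(a_{\xi i},e_\xi)$ is constant up to $\varepsilon/2$. Then apply the induction hypothesis, with error $\varepsilon/2$, successively to the $n$ families $(a_{\xi i})_\xi$. This proves (c).

**(d)** *For every isometry $h$ of $X$ and every block $C$, some block lies in the closed $1/5$-neighborhood of $hC$.*

Property (b) is invariant under isometries, so it holds for $hC$. Apply (c) to the points of $hC$ with $\varepsilon=1/10$. This gives
$$|1+d(\cdot,hC)-f|\le\tfrac1{10}.$$
In particular, every $r_j$ is at least $9/10$. For some $j$, infinitely many $e\in hC$ satisfy $r_j+d(e,C_j)\le11/10$. These points are within $1/5$ of $C_j$ and at mutual distance $1$, so $C_j$ is a block. Also $r_j\le11/10$, so evaluating the displayed estimate at $c\in C_j$ gives $d(c,hC)\le1/5$.

**Conclusion.** Suppose an isometry $h$ of $X$ takes $n+1$ points of $P$ onto $R$. By (d), some block $C$ lies within $1/5$ of $hP$, and some block $C'$ lies within $1/5$ of $h^{-1}C$.

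Then $C'$ lies within $2/5$ of $P$. So infinitely many points of $P$ are at distance less than $1/2$ from $C'$, and (a) gives $C'=P$. Hence $hP$, and in particular $R$, lies within $1/5$ of $C$. By (a) again, $C=P$. This contradicts $d(R,P)=10$.

Therefore $X$ is not $(n+1)$-point homogeneous. ∎
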